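\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}

\title{Skew Anosov flows and the density of periodic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
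For a skew Anosov flow on a closed $3$-manifold $M$ and any word metric on $\pi_1(M)$, we find the order of magnitude of the proportion of elements in the ball of radius $n$ that represent periodic orbits. If the flow is transversely orientable and $M$ is not Seifert fibered, the order is $n^{-1/2}$. On Seifert manifolds it depends on the generating set, and for geodesic flows of triangle orbifolds the proportion need not tend to zero. It follows that the periodic elements of a pseudo-Anosov flow have smaller critical exponent than $\pi_1(M)$ if and only if the flow is not $\R$-covered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main theorems}
A pseudo-Anosov flow $\phi$ on a closed $3$-manifold $M$ singles out a subset $\cP(\phi)$ of $\pi_1(M)$: the elements freely homotopic to a periodic orbit, run any number of times in either direction. This set carries much of the dynamics. For instance, it determines an $\R$-covered Anosov flow up to orbit equivalence \cite{BM}. To measure how much of the group it occupies, take a finite generating set $S$, with balls $B_S(n)$, and put
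\[
\rho_S(n)=\frac{|\cP(\phi)\cap B_S(n)|}{|B_S(n)|}.
\]
The complement $\cP(\phi)^c$ is \emph{generic} if $\rho_S(n)\to0$. The \emph{critical exponent} of a subset $A$ is $\limsup \frac1n\log|A\cap B_S(n)|$.

Barthelm\'e, Mann, Paulet and Zalloum \cite{BMPZ} proved that $\cP(\phi)^c$ is generic whenever $\phi$ is not $\R$-covered. They obtained exponential decay of $\rho_S(n)$ when $\pi_1(M)$ is hyperbolic or $S$ is suitably enlarged. Combined with a later theorem of Ding--Yang \cite{DY}, their construction gives exponential decay for every $S$. They also showed that $\rho_S(n)\to1$ for suspension Anosov flows.

This leaves the skew flows, which include all contact Anosov flows. For these, \cite{BMPZ} shows that $\cP(\phi)^c$ has positive upper density, and leaves open both its genericity and the critical exponent of $\cP(\phi)$. We answer these questions by finding the order of $\rho_S(n)$. We write $f\lesssim g$ if $f(n)\le Cg(n)$ for all large $n$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $\phi$ and $S$.

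\begin{thmintro}\label{thm_main}
Let $\phi$ be a transversely orientable skew Anosov flow on a closed $3$-manifold $M$, and let $S$ be any finite generating set of $\pi_1(M)$.
\begin{enumerate}[(i)]
\item If $M$ is not Seifert fibered, then $\rho_S(n)\asymp n^{-1/2}$.
\item If $M$ is Seifert fibered over an orbifold of positive genus, then $\rho_S(n)\asymp n^{-1/2}$ or $\rho_S(n)\asymp n^{-1}$.
\item If $M$ is Seifert fibered over an orbifold of genus zero, then $\rho_S(n)$ has one of the four orders $1$, $1/\log n$, $n^{-1/2}$, $n^{-1}$.
\end{enumerate}
\end{thmintro}

Proposition \ref{prop_seifert} says which alternative holds for a given $S$. The next result shows that the division into cases is necessary. In particular, the genericity theorem of \cite{BMPZ} does not extend to all skew flows, even transversely orientable ones.

\begin{thmintro}\label{thm_examples}
\leavevmode
\begin{enumerate}[(i)]
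\item If a skew Anosov flow is not transversely orientable, then for every $S$ we have $0<\liminf\rho_S(n)\le\limsup\rho_S(n)<1$.
\item For every transversely orientable skew Anosov flow on a Seifert manifold, some $S$ has $\rho_S(n)\asymp n^{-1}$.
\item For the geodesic flow of a closed orientable surface of genus $9$, some $S$ has $\rho_S(n)\asymp n^{-1/2}$.
\item For the geodesic flow of any hyperbolic sphere with three cone points, some $S$ has $\liminf\rho_S(n)>0$.
\end{enumerate}
\end{thmintro}

An $\R$-covered flow is either a suspension or skew \cite{Bar95,Fen94}. Together with the results recalled above, the two theorems therefore give the following.

\begin{corintro}\label{cor_all}
Let $\phi$ be a pseudo-Anosov flow on a closed $3$-manifold $M$, and let $S$ be any finite generating set of $\pi_1(M)$.
\begin{enumerate}[(i)]
\item The critical exponent of $\cP(\phi)$ is smaller than that of $\pi_1(M)$ if and only if $\phi$ is not $\R$-covered.
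\item Suppose that $M$ is not Seifert fibered over the sphere. Then $\cP(\phi)^c$ is generic if and only if $\phi$ is either not $\R$-covered, or skew and transversely orientable.
\end{enumerate}
\end{corintro}

Two questions remain in genus zero. We do not know whether the order $1/\log n$ occurs, nor exactly which of these manifolds have a generating set as in Theorem \ref{thm_examples}(iv).

\subsection{Connections with limit theorems for quasimorphisms}
For a transversely orientable skew flow, $\cP(\phi)$ is the zero set of a quasimorphism, the translation number on the leaf space. Theorem \ref{thm_main}(i) is thus a local limit estimate. Its closest relative is the theorem of Cantrell--Sharp \cite{CS} on kernels of homomorphisms from hyperbolic groups to $\Z^d$. Counting central limit theorems for quasimorphisms on hyperbolic groups were proved by Calegari--Fujiwara \cite{CF} and Cantrell \cite{Can} under combability or H\"older assumptions, which we do not make. For random walks, see Bj\"orklund--Hartnick \cite{BjH} and Calegari--Maher \cite{CM}.

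Like \cite{CF,GTT}, we work with loops in a graph that codes geodesics. When $M$ has a nontrivial JSJ decomposition we have to construct this graph, and here we use a growth gap of Ding--Yang \cite{DY}. Our upper bound adapts Erd\H os's solution of the Littlewood--Offord problem \cite{Erd}. For Seifert manifolds we compare the lifts of parallel geodesics to a central extension, in the spirit of Neumann--Reeves \cite{NR}.

\subsection*{Outline}
Section \ref{sec_skew} reduces the problem to translation numbers and proves Theorem \ref{thm_examples}(i). Section \ref{sec_coding} constructs the coding. Theorem \ref{thm_main}(i) is proved in Section \ref{sec_nonseifert}, and parts (ii) and (iii) in Section \ref{sec_seifert}. Section \ref{sec_examples} contains the remaining examples.

\section{Skew flows and their translation numbers}\label{sec_skew}

From now on $\phi$ is skew, $G=\pi_1(M)$, and $S$ is symmetric. We write $\cP=\cP(\phi)$ and $B(n)=B_S(n)$, and we count the identity as an element of $\cP$.

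\subsection{Background: the action on the leaf space}
The following facts are due to Barbot and Fenley \cite{Bar95,Fen94}; see also \cite{BM}. The manifold $M$ is orientable and irreducible. The group $G$ acts on the stable leaf space $\R$, and $\cP$ is the set of elements with a fixed point. The orientation-preserving subgroup $G^+$ acts minimally and, in a suitable coordinate, commutes with $x\mapsto x+1$. A nontrivial element of $\cP\cap G^+$ has exactly two fixed points in $[0,1)$, one attracting and one repelling. Transverse orientability means that $G=G^+$.

The translation number $\tau(g)=\lim g^n(0)/n$ of $g\in G^+$ vanishes exactly when $g\in\cP$. It is conjugation invariant, satisfies $\tau(g^k)=k\tau(g)$, and obeys the classical inequalities
\begin{equation}\label{eq_tau}
|g(t)-t-\tau(g)|\le1,\qquad |\tau(xgy)-\tau(xy)-\tau(g)|\le1
\end{equation}
for $t\in\R$ and $g,x,y\in G^+$.

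\begin{proof}[Proof of Theorem \ref{thm_examples}(i)]
Pick $s\in G\setminus G^+$ and, by minimality, $h\in G^+$ with $\tau(h)>1$. For any $g$, one of $g,sg$ reverses orientation, so lies in $\cP$. If $g'$ is the other one, then $g'$ or $hg'$ lies outside $\cP$. Hence $G$ is covered by finitely many translates of $\cP$, and also by finitely many translates of $\cP^c$. As in \cite{BMPZ}, the bound $|B(n+1)|\le(|S|+1)|B(n)|$ now shows that both sets have positive lower density.
\end{proof}

For the rest of the paper we assume $G=G^+$.

\subsection{A closing lemma}
The next lemma is an analogue of the Abels--Margulis--Soifer lemma on proximal matrices \cite{AMS}. It reduces lower bounds for $\cP$ to counting elements with bounded translation number.

\begin{lem}\label{lem_closing}
For every $C$ there is $C'$ such that, for all $n$,
\[
|\{g\in B(n):|\tau(g)|\le C\}|\le C'\,|\cP\cap B(n+C')|.
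\]
\end{lem}

\begin{proof}
Any compact interval $J$ of length less than $1$ can be mapped into any open interval by an element of $G$. Indeed, by minimality some nontrivial $h\in\cP$ has no repelling point in $J$. Then $h^k(J)$ shrinks to a point, and we use minimality again.

Suppose $|\tau(g)|\le C$. One of the two halves $I$ of $[0,1]$ has an image $g(I)$ of length at most $1/2$. By \eqref{eq_tau}, $g(I)$ lies in one of finitely many intervals $J=[i/4,(i+3)/4]$. For each of the finitely many pairs $(I,J)$, fix $f\in G$ with $f(J)\subset I$. Then $fg(I)\subset I$, so $fg\in\cP$.
\end{proof}

\subsection{The underlying manifold}\label{subsec_manifold}
A $G$-invariant probability measure on $\R/\Z$ would be supported on the two fixed points of a nontrivial element of $\cP$, contradicting minimality. So $G$ is not amenable, and $M$ is not covered by a torus bundle. By geometrization, there are three cases.
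\begin{itemize}
\item $M$ is hyperbolic.
\item The JSJ decomposition is nontrivial. Then segments of length $5$ in the Bass--Serre tree have trivial pointwise stabilizer \cite[Lemma 2.4]{WZ}. Since $G$ is not virtually cyclic, the action on this tree is nonelementary.
\item $M$ is Seifert fibered. Then $\phi$ is orbit equivalent to an algebraic flow \cite{Ghy,Bru,Bar96}. That is, $G$ is a cocompact lattice in $\widetilde{\mathrm{PSL}}_2(\R)$, with its usual action on the universal cover $\R$ of $\partial\HH^2$.
\end{itemize}

\section{Geodesics and their associated loop monoids}\label{sec_coding}

In this section $H$ is a group generated by a finite symmetric alphabet $S$, whose letters need not represent distinct elements. It acts on a graph $X$, and we assume one of the following.
\begin{itemize}
\item[(H)] $H$ is nonelementary hyperbolic and $X$ is its Cayley graph.
\item[(T)] $X$ is a tree, the action is nonelementary, and segments of length $5$ have trivial pointwise stabilizer.
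\end{itemize}
Fix a vertex $o\in X$, equal to $1$ in case (H). We write $d$ and $(\cdot|\cdot)$ for the metric and the Gromov product of $X$, and put $\|g\|=d(o,go)$ and $\Lambda=\max_{s\in S}\|s\|$. The word norm of $g$ is $|g|$, the balls are $B_H(n)$, and $\lambda=\lim|B_H(n)|^{1/n}>1$.

A word $w$ has length $\ell(w)$ and is identified with a path from $1$ in the Cayley graph. Let $\cL$ be the set of shortlex least representatives, or \emph{normal forms}. Subwords of normal forms are normal forms.

\subsection{Gates and gluing}
\begin{defi}
Let $K\ge1$. A vertex $p_t$ of a path $(p_i)$ in the Cayley graph is a \emph{$K$-gate} if
\[
d(p_io,p_to)\ge |i-t|/K-K\ \text{ for all } i,\qquad (p_io\,|\,p_jo)_{p_to}\le K\ \text{ for all } i\le t\le j.
\]
A word is \emph{$K$-steady} if it is geodesic and both its endpoints are $K$-gates.
\end{defi}

The following lemma uses acylindricity in the same way as the separation lemmas of Sisto \cite{Sis} and Choi \cite{Choi}.

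\begin{lem}\label{lem_gate}
For every $K$ there is $R$ such that each $K$-gate of a path lies within $R$ of every word geodesic with the same endpoints.
\end{lem}

\begin{proof}
In case (H) this follows from the bound on the Gromov product of the endpoints. Assume (T), and put $T=10K(5+\Lambda)$. There is $R_0$ such that $|g^{-1}g'|\le R_0$ whenever $g[o,ho]$ and $g'[o,h'o]$ share a segment of length $5$ and $|h|,|h'|\le T$. Indeed, $g^{-1}g'$ then maps one of finitely many segments of length $5$ to another.

Let $p_0$ be the gate and $c$ the geodesic. Let $i^-\le0\le i^+$ be the indices closest to $0$ such that $p_{i^\pm}$ is within $R_0$ of a vertex $q^\pm$ of $c$. By symmetry assume $N=i^+\ge|i^-|$. It suffices to bound $N$.

The segments $[p_0o,p_No]$ and $[q^-o,q^+o]$ overlap in length at least $N/K-2K-2\Lambda R_0$. If $N$ is large, the overlap contains at least $5N/T$ segments of length $5$ at mutual distance at least $\Lambda$, and the part of $c$ between $q^-$ and $q^+$ has length at most $3N$.

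Project this part of $c$, and the path $p_0,\dots,p_N$, to the overlap. For each path and each segment, consider the time interval that ends when the projection first reaches or passes the far end of the segment, and starts at the last earlier time when it was at or before the near end. For a given path, these intervals have disjoint interiors. So at most $4N/T$ segments take more than $T$ steps for one of the two paths. Any other segment gives an index $0\le i<N$ with $p_i$ within $R_0$ of $c$, a contradiction.
\end{proof}

We use a standard extension property (compare \cite{Yang}): there are a finite set $F\subset H$ and $D_0$ such that
\begin{equation}\label{eq_extension}
\text{for all $g,h\in H$, some $f\in F$ satisfies }\ \|gfh\|\ge\|g\|+\|h\|-D_0.
\end{equation}
One can take large powers of three independent loxodromics. At most one of them has $(g^{-1}o|fo)_o$ large, at most one has $(f^{-1}o|ho)_o$ large, and any other one works.

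\begin{lem}[Gluing]\label{lem_glue}
For every $K$ there is $R'$, and for every $K$ and $b\in H$ there is $D$, with the following property. If $u,v$ are $K$-steady, there is $a\in Fb$ such that every geodesic from $1$ to $uav$
\begin{enumerate}[(i)]
\item passes within $D$ of the vertex $u$;
\item passes within $R'$ of each $K$-gate of the subpath labelled $u$, and of the subpath labelled $v$, that is at distance at least $D$ from the vertex $u$.
\end{enumerate}
In particular, $uav$ and $\ell(u)$ determine the pair $(u,v)\in H^2$ up to a number of choices bounded in terms of $K$ and $b$.
\end{lem}

\begin{proof}
If $v'$ is a prefix of $v$, then $(v'o|vo)_o\ge\ell(v')/K-K-\Lambda$. In case (H) this holds because $v$ is geodesic. In case (T) it holds because the path after $v'$ avoids the open ball of that radius about $o$. The same applies to $u^{-1}$.

Apply \eqref{eq_extension} to $u$ and $bv$, and put $a=fb$. Then $(o|uavo)_{uo}$ is bounded in terms of $b$. By hyperbolicity and the previous paragraph, the vertex $u$ is a $K'$-gate of $uav$, with $K'$ depending on $K$ and $b$. Lemma \ref{lem_gate} gives (i).

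Now extend the path $u$ by a shortest path to the geodesic. By (i), a $K$-gate of $u$ that is far enough from its end is a $(2K+\delta)$-gate of the extended path, where $\delta$ is a hyperbolicity constant of $X$. Lemma \ref{lem_gate} gives (ii) for $u$, after increasing $D$. The case of $v$ is symmetric.
\end{proof}

\subsection{A coding with finitely many states}
We need the following case of the growth gap for short displacement proved by Ding and Yang. Their hypothesis, that there are two independent strongly contracting WPD elements, holds under (T).

\begin{thm}[Ding--Yang \cite{DY}]\label{thm_DY}
Under \textup{(T)}, there are $\theta>0$ and $\mu_0\in(1,\lambda)$ such that, for all large $n$, at most $\mu_0^n$ elements $g\in B_H(n)$ satisfy $\|g\|\le\theta|g|$.
\end{thm}

\begin{prop}\label{prop_coding}
There is a directed graph with finitely many states and countably many edges, labelled by words, with the following properties. It has an initial state without incoming edges and a terminal state without outgoing edges. The other states, called inner, lie on paths between these two. Only edges to the terminal state can have empty label. Moreover:
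\begin{enumerate}[(a)]
\item reading labels is a bijection from the initial-to-terminal paths to $\cL$;
\item $\sum_e\mu^{-\ell(e)}<\infty$ for some $\mu\in(1,\lambda)$, where $e$ runs over the edges;
\item for some $K$, the label of every path through inner states is $K$-steady, and has a $K$-gate at each visit to a state.
\end{enumerate}
\end{prop}

\begin{proof}
In case (H), take a deterministic finite automaton for $\cL$ \cite{ECH} with a separate initial state, and add an empty edge from each state to a new terminal state.

Assume (T). We imitate the decomposition of self-avoiding walks into bridges \cite{Kes}. Let $L\ge2\Lambda/\theta$ be a large integer, and put $A=\lceil5\Lambda/\theta\rceil$, $m=AL$ and $C_0=2\Lambda L$. For a word $w$ with vertices $p_t$, put $y_i=p_{im}o$ for $0\le i\le\ell(w)/m$. Call an index $k\ge1$ a \emph{cut} of $w$ if
\begin{equation}\label{eq_cut}
d(y_i,y_k)\ge|i-k|+2C_0\ \text{ for } i\ne k,\qquad (y_i|y_j)_{y_k}\le C_0\ \text{ for } i<k<j.
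\end{equation}
The vertex $p_{km}$ is then a $K$-gate, with $K$ depending only on $m$.

\begin{claim}\label{claim_local}
Let $k$ be a cut of $uv$, where $\ell(u)=km$. An index $k'<k$ is a cut of $uv$ if and only if it is a cut of $u$. An index $k'>k$ is a cut of $uv$ if and only if $k'-k$ is a cut of $v$.
\end{claim}

The conditions \eqref{eq_cut} pass to $u$ and $v$. Conversely, let $k'<k$ be a cut of $u$ and let $j>k$. Then
\[
d(y_{k'},y_j)\ge d(y_{k'},y_k)+d(y_k,y_j)-2C_0\ge j-k'+2C_0.
\]
Also, $[y_{k'},y_j]$ and $[y_{k'},y_k]$ share an initial segment longer than $C_0$. So $(y_i|y_j)_{y_{k'}}=(y_i|y_k)_{y_{k'}}\le C_0$ for $i<k'$. The other case is symmetric, and the claim follows.

Say that $u$ \emph{ends at a cut} if $\ell(u)/m$ is a cut of $u$. For such $u\in\cL$, put
\[
V(u)=\{v: uv\in\cL\text{ and $\ell(u)/m$ is a cut of }uv\}.
\]

\begin{claim}\label{claim_finite}
There are only finitely many sets $V(u)$.
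\end{claim}

Let $R$ be given by Lemma \ref{lem_gate}. The \emph{type} of $u$ records its last $\Lambda m^2$ letters, or all of $u$ if it is shorter. For each $h\in B_H(R)$, it also records two facts about the normal form $x$ of $uh$. The first is the number $\ell(x)-\ell(u)$. The second is whether one of $x,u$ is a prefix of the other and, if not, which has the smaller letter at the first difference. There are finitely many types.

Let $u,u'$ have the same type, let $v\in V(u')$, and put $k=\ell(u)/m$. By \eqref{eq_cut}, the segments $[y_k,y_i]$ with $i\le k-\Lambda m$ all share their first $C_0+1$ edges. So the recorded suffix and $v$ decide whether $k$ is a cut of $uv$, and it is one. By Lemma \ref{lem_gate}, the normal form of $uv$ is $xy$, where $x$ is the normal form of $uh$ for some $h\in B_H(R)$. Let $x'$ be the normal form of $u'h$.

The shortlex comparison of $xy$ with $uv$ has the same outcome as that of $x'y$ with $u'v$. This is clear if the lengths differ, or if neither of $x,u$ is a prefix of the other. In the remaining case the extra letters spell the normal form of $h^{\pm1}$, both for $x,u$ and for $x',u'$. Since $u'v\in\cL$, we get $xy=uv$. So $v\in V(u)$, which proves the claim.

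The inner states will be the sets $V(u)$. Call $z$ a \emph{bridge} if it ends at a cut and has no other cut. For each bridge $z\in V(u)$, draw an edge labelled $z$ from $V(u)$ to $V(uz)$. This does not depend on the choice of $u$, because Claim \ref{claim_local} gives
\[
V(uz)=\{v:zv\in V(u)\text{ and $\ell(z)/m$ is a cut of }zv\}.
\]
For each $z\in V(u)$ without cuts, draw an edge labelled $z$ to the terminal state. Treat the initial state in the same way, with $u$ empty and $\cL$ in place of $V(u)$. By Claim \ref{claim_local}, initial-to-terminal paths are exactly the normal forms, divided at all their cuts. This gives (a) and (c).

It remains to prove (b). Call a subword $v$ of a word \emph{slow} if $\ell(v)\ge L$ and $\|v\|\le\theta\ell(v)$. If $p_{km}$ lies in no slow subword, endpoints included, then $k$ is a cut. Indeed, the first condition in \eqref{eq_cut} follows from $\theta m\ge1+2C_0$. If the second failed, the path would come within $\Lambda$ of the center of the tripod $y_i,y_k,y_j$ both before and after time $km$. These two times would be at least $L$ apart, and would bound a slow subword.

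Let $z$ be an edge label of length $n\ge2m$. Each multiple of $m$ in $(0,n)$ lies in a slow subword of $z$. A minimal cover by intervals splits into two families of disjoint intervals, so some family of disjoint slow subwords covers at least $n/4m$ of these multiples. A subword of length $l\ge L$ covers at most $2l/L$ of them. Thus the family has total length at least $n/8A$, and it has at most $n/L$ members.

Choose $\lambda_1>\lambda$ with $\lambda_1(\mu_0/\lambda_1)^{1/8A}<\lambda$, and $C_1\ge1$ with $|B_H(l)|\le C_1\lambda_1^l$ for all $l$. Neither depends on $L$. By Theorem \ref{thm_DY}, the number of labels of length $n$ is at most
\[
\sum_{j\le2n/L}\binom{n+1}{j}\,C_1^{\,n/L+1}\,\lambda_1^n\,(\mu_0/\lambda_1)^{n/8A}.
\]
For $L$ large, this has exponential growth rate less than $\lambda$.
\end{proof}

\subsection{Loop monoids}
The closed paths at an inner state form a free monoid $\Gamma$. We call its elements \emph{loops}, and its free generators, the first-return loops, \emph{factors}. We identify loops with their labels. Let $\Gamma(n)$ be the set of loops of length $n$. The \emph{period} of $\Gamma$ is the greatest common divisor of the lengths of its loops.

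\begin{prop}\label{prop_loops}
We have $|B_H(n)|\asymp\lambda^n$. Moreover, there are a nonempty finite family of such monoids $\Gamma$, a set of words $\cN$, and $\mu\in(1,\lambda)$ such that:
\begin{enumerate}[(i)]
\item for each $\Gamma$, the weights $\lambda^{-\ell(\gamma)}$ define a probability measure on its factors, for which $\ell$ has an exponential moment;
\item $\sum_{x\in\cN}\mu^{-\ell(x)}<\infty$;
\item every normal form lies in $\cN$ or is a concatenation $x\gamma y$, with $x,y\in\cN$ and $\gamma$ in one of the monoids.
\end{enumerate}
\end{prop}

\begin{proof}
Submultiplicativity gives $|B_H(n)|\ge\lambda^n$. The upper bound is a supermultiplicativity argument, as in \cite{Yang}. Let $a_k$ be the number of $K$-steady normal forms of length $k$, and put $\beta_n=\max_{k\le n}|B_H(k)|\lambda^{-k}$. Proposition \ref{prop_coding} gives $\beta_n\le C\max_{k\le n}a_k\lambda^{-k}$, and Lemma \ref{lem_glue} gives $a_k^2\le C|B_H(2k)|$. Hence $\beta_n^2\le C'\beta_{2n}$. Since $\beta_n$ grows subexponentially, iterating this shows $\beta_n\le C'$.

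Let $A(t)$ be the matrix indexed by inner states with entries $\sum_{e:v\to v'}t^{-\ell(e)}$. It is finite and continuous near $t=\lambda$. By Proposition \ref{prop_coding}, its spectral radius is less than $1$ for $t>\lambda$. It equals $1$ at $\lambda$, since otherwise $H$ would have smaller growth rate. In each strongly connected component of spectral radius $1$, choose one \emph{base state}. Take the monoids at the base states, and let $\cN$ consist of the labels of paths with no base state in their interior.

By Perron--Frobenius, deleting the base states leaves a matrix of spectral radius less than $1$ at $\lambda$, hence also at some $\mu<\lambda$. This gives (ii) and the exponential moment. For a base state $v$, the sum $\sum_kA(t)^k_{vv}$ converges for $t>\lambda$ and diverges at $\lambda$. So the weights of the factors sum to $1$, which completes (i). The renewal theorem now gives
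\begin{equation}\label{eq_renewal}
|\Gamma(n)|\asymp\lambda^n\quad\text{along multiples $n$ of the period.}
\end{equation}
A path between two distinct base states would therefore give $|B_H(n)|\gtrsim n\lambda^n$. So there is no such path, and (iii) follows.
\end{proof}

From now on, a \emph{loop monoid} is a member of this family. Given one, let $\gamma_1,\gamma_2,\dots$ be independent factors with the law in (i), and put $Z_k=\gamma_1\cdots\gamma_k$. The numbers $\ell(Z_k)$ are the \emph{renewal times}. For $E\subset\Gamma(n)$,
\begin{equation}\label{eq_prob}
|E|\,\lambda^{-n}=\mathbb P(Z_k\in E\text{ for some }k).
\end{equation}

To pass from loops to balls, consider a normal form $x\gamma y$ of length $n-k$, with $k\ge0$. We call $j=k+\ell(x)+\ell(y)$ its \emph{remainder}, so that $\gamma\in\Gamma(n-j)$. By (ii),
\begin{equation}\label{eq_remainder}
\text{there are $O(\mu^j)$ triples $(k,x,y)$ with remainder $j$,}
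\end{equation}
and only $O(\mu^n)$ elements of $B_H(n)$ have normal form in $\cN$.

\section{Translation numbers of loops and proof of Theorem \ref{thm_main}(i)}\label{sec_nonseifert}

We apply Section \ref{sec_coding} with $H=G$ if $M$ is not Seifert fibered, and with $H$ the quotient of $G$ by its center otherwise. In both cases a word $w$ in $S$ defines an element of $G$, and $|\tau(w)|\le C\ell(w)$. Fix a loop monoid $\Gamma$.

\begin{defi}
We say that $\Gamma$ is \emph{flat} if there is $c\in\R$ with $\tau(\gamma)=c\,\ell(\gamma)$ for all $\gamma\in\Gamma$.
\end{defi}

\subsection{Fluctuations}
The two lemmas of this subsection hold whether or not $M$ is Seifert fibered.

\begin{lem}\label{lem_conc}
There are numbers $t_n$, and for each $\varepsilon>0$ a constant $C$, such that all but $\varepsilon\lambda^n$ loops $\gamma\in\Gamma(n)$ satisfy $|\tau(\gamma)-t_n|\le C\sqrt n$.
\end{lem}

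\begin{proof}
Let $k=\lfloor n/\E\ell(\gamma_1)\rfloor$ and $t_n=\E\tau(Z_k)$. By \eqref{eq_tau}, replacing $\gamma_i$ by $\gamma_i'$ changes $\tau(Z_k)$ by at most $|\tau(\gamma_i)|+|\tau(\gamma_i')|+2$. The Efron--Stein inequality gives $\operatorname{Var}\tau(Z_k)=O(n)$. Also $\E(\ell(Z_k)-n)^2=O(n)$. If $\ell(Z_j)=n$, then one of $Z_j,Z_k$ is a prefix of the other, so $|\tau(Z_j)-\tau(Z_k)|\le C|\ell(Z_k)-n|+1$. Conclude by Chebyshev's inequality and \eqref{eq_prob}.
\end{proof}

\begin{lem}\label{lem_anti}
If $\Gamma$ is not flat, there is $C$ such that for all $n$ and $t$,
\[
|\{\gamma\in\Gamma(n):\tau(\gamma)\in[t,t+1]\}|\le C\lambda^n/\sqrt{n+1}.
\]
\end{lem}

\begin{proof}
Taking powers of two loops with different ratios $\tau/\ell$, we find loops $\alpha,\beta$ of the same length $l$ with $\tau(\beta)\ge\tau(\alpha)+4$. Group the random factors into successive blocks, closing a block as soon as its length is at least $l$. The blocks are independent and identically distributed, and each of $\alpha,\beta$ has probability $\lambda^{-l}$.

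Call a block \emph{free} if it equals $\alpha$ or $\beta$ and ends by time $n$. By Chebyshev's inequality, for some $c>0$ the number $N$ of free blocks is at least $cn$ outside an event of probability $O(1/n)$. Condition on which blocks are free and on the values of all other blocks. This determines whether $n$ is a renewal time, and leaves the free blocks uniformly distributed in $\{\alpha,\beta\}^N$.

By \eqref{eq_tau}, changing one $\alpha$ to $\beta$ raises the translation number of the loop of length $n$ by at least $2$. So the choices giving a value in $[t,t+1]$ form an antichain. By Sperner's theorem, they have probability $O(N^{-1/2})$.
\end{proof}

\subsection{Ruling out flat monoids}

\begin{prop}\label{prop_notflat}
If $M$ is not Seifert fibered, no loop monoid is flat.
\end{prop}

\begin{proof}
Suppose $\tau=c\,\ell$ on $\Gamma$. All prescribed lengths of loops below are large multiples of the period.

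Assume first that $c\neq0$. For $n/4\le j\le3n/4$, apply Lemma \ref{lem_glue} with $b=1$ to $\gamma\in\Gamma(j)$ and the inverse of $\gamma'\in\Gamma(n-j)$. We obtain $\gtrsim\lambda^n$ elements of $B(n+C)$ with translation number $c(2j-n)+O(1)$. Varying $j$ gives $|B(n+C)|\gtrsim n\lambda^n$, contradicting Proposition \ref{prop_loops}.

So $c=0$. Call a factor \emph{long} if its length exceeds $r$. Call a loop \emph{typical} if, in each of its prefixes and suffixes, at most a tenth of the letters belong to long factors. Let $Y_i=\ell(\gamma_i)$ if $\gamma_i$ is long, and $Y_i=0$ otherwise. By the maximal ergodic inequality, with probability at least $1-10\,\E Y_1$ we have $Y_1+\dots+Y_k\le k/10$ for all $k$. This implies the condition on prefixes. Reversing the order of the factors treats suffixes. By \eqref{eq_renewal} and \eqref{eq_prob}, we can fix $r$ so that at least half of $\Gamma(n)$ is typical for all large $n$.

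Fix $b\in G$ with $\tau(b)$ large. Let $E_j$ be the set of elements $\gamma a\gamma'$ given by Lemma \ref{lem_glue}, where $\gamma\in\Gamma(j)$ and $\gamma'\in\Gamma(n-j)$ are typical and $a\in Fb$. Then $E_j\subset B(n+C_b)$ and $|E_j|\ge c_b\lambda^n$, with $c_b>0$. Since $|B(n)|\asymp\lambda^n$, there is $J$, depending on $b$, such that no $J$ of these sets are pairwise disjoint. Take $n=(J+1)N$ with $N$ large, and $j=N,2N,\dots,JN$. We find an element
\[
g=\gamma a\gamma'=\eta a'\eta',\qquad \ell(\gamma)=j,\quad\ell(\eta)=j'\ge j+N.
\]
Let $(g_t)$ be a geodesic from $1$ to $g$. By Lemma \ref{lem_glue}(i), $|g|=n+O_b(1)$.

Let $t\in[j,j']$ be a position of $\eta$ that is not in a long factor. It is within $r$ of the end of a prefix $\eta_1\in\Gamma$, and this end is a $K$-gate. Except for $O_b(1)$ values of $t$, Lemma \ref{lem_glue}(ii) puts $g_t$ within $2R'+r$ of $\eta_1$. Since $\tau(\eta_1)=0$, we obtain
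\[
|\tau(g_t)|\le C_2\quad\text{for at least $\tfrac9{10}(j'-j)-O_b(1)$ values $t\in[j,j']$,}
\]
where $C_2$ does not depend on $b$.

Now argue in the same way with the first $j'-j$ letters of $\gamma'$, measuring distances from the endpoint $g$. For a prefix $\gamma_1'\in\Gamma$ of $\gamma'$, we have $\tau(\gamma a\gamma_1')\ge\tau(b)-\max_F|\tau|-3$. So, for some $C_3$ independent of $b$,
\[
\tau(g_t)\ge\tau(b)-C_3\quad\text{for at least $\tfrac9{10}(j'-j)-O_b(1)$ values $t\in[j,j']$.}
\]
Choosing first $\tau(b)>C_2+C_3$ and then $N$ large gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
If $x\gamma y\in\cP$, then $|\tau(\gamma)+\tau(xy)|\le1$. By Proposition \ref{prop_notflat}, Lemma \ref{lem_anti} and \eqref{eq_remainder},
\[
|\cP\cap B(n)|\lesssim\mu^n+\sum_{j\le n}\mu^j\frac{\lambda^{n-j}}{\sqrt{n-j+1}}\lesssim\frac{\lambda^n}{\sqrt n}.
\]

For the lower bound, let $m$ be a large multiple of the period of a loop monoid $\Gamma$. By Lemma \ref{lem_conc}, half of the loops in $\Gamma(m)$ have translation numbers in a union of $O(\sqrt m)$ unit intervals. By Cauchy--Schwarz, $\gtrsim\lambda^{2m}/\sqrt m$ pairs $\gamma,\gamma'\in\Gamma(m)$ satisfy $|\tau(\gamma)-\tau(\gamma')|\le1$. Gluing $\gamma$ to $\gamma'^{-1}$ gives $\gtrsim\lambda^{2m}/\sqrt m$ elements of $B(2m+C)$ with bounded translation number. Lemma \ref{lem_closing} yields $|\cP\cap B(n)|\gtrsim\lambda^n/\sqrt n$. Finally, divide by $|B(n)|\asymp\lambda^n$.
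\end{proof}

\section{Seifert manifolds}\label{sec_seifert}

Now $G$ is a cocompact lattice in $\widetilde{\mathrm{PSL}}_2(\R)$. Its center is generated by a translation $z$ by a positive integer $\kappa$, and $Q=G/\langle z\rangle$ is a cocompact Fuchsian group. In this section and the next, \emph{geodesic} means geodesic in $Q$, and $\lambda$ and the loop monoids are those of $Q$. The ball $B(n)$ is still taken in $G$.

Since $\tau(gz)=\tau(g)+\kappa$, each element of $Q$ has at most one lift in $\cP$. Hence
\begin{equation}\label{eq_onelift}
|\cP\cap B(n)|\le|B_Q(n)|\lesssim\lambda^n.
\end{equation}

\subsection{The width of a geodesic}
Fix a constant $R$ and a lift $\tilde x\in G$ of each $x\in B_Q(R)$.

\begin{defi}
A \emph{companion} of a geodesic word $w=w_1\cdots w_n$ is a geodesic word $u=u_1\cdots u_n$, together with \emph{offsets} $x_0,\dots,x_n\in B_Q(R)$ such that $x_{t-1}u_t=w_tx_t$ in $Q$. Its \emph{holonomy} is the integer $h$ with $\tilde x_0u=w\tilde x_nz^h$ in $G$. It is \emph{periodic} if $x_0=x_n$ and all powers of $u$ are geodesic.

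The \emph{width} of $w$ is $W(w)=1+\max|h|$, the maximum being taken over all companions of subwords of $w$.
\end{defi}

By hyperbolicity, we can choose $R$ so that the following holds.
\begin{itemize}
\item[$(*)$] If a geodesic has both endpoints within $D$ of a geodesic $w$, then after deleting $O(D+1)$ letters at each end, and reversing it if necessary, it is a companion of a subword of $w$.
\end{itemize}
Holonomy is a sum of bounded contributions, one for each letter. Hence $W(w)\le C(\ell(w)+1)$ and $W(ww')\le W(w)+W(w')$. Also, $\tau(u)=\tau(w)+\kappa h+O(1)$.

\begin{lem}\label{lem_fibers}
There is $C$ such that, for every geodesic word $w$:
\begin{enumerate}[(i)]
\item if $g\in B(\ell(w)+k)$ equals $w$ in $Q$, then $|\tau(g)-\tau(w)|\le C(k+1)^2W(w)$;
\item for one choice of sign, $wz^{\pm h}\in B(\ell(w)+C)$ for all $0\le h<W(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A shortest word for $g$ in $G$ has at most $k$ disjoint subwords that are not geodesic in $Q$. So it splits into at most $2k+1$ pieces, each a geodesic or a single letter. In $Q$, all its vertices are within $O(k+1)$ of the path $w$. Assign to the division points nearby prefixes $w^{(i)}$ of $w$, the first empty and the last equal to $w$. By $(*)$, the $i$th piece has translation number $\tau(w^{(i)})-\tau(w^{(i-1)})+O(W(w)+k)$. Now sum over $i$.

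(ii) Take a companion with $|h|=W(w)-1$. Follow $w$, cross to the companion, follow it for $t$ steps, cross back, and finish along $w$. This path has length $\ell(w)+O(1)$ and represents $wz^{h_t}$, where $h_t$ moves from $0$ to $h$ in bounded steps. Bounded powers of $z$ fill the gaps.
\end{proof}

\begin{lem}\label{lem_width}
For each loop monoid $\Gamma$ there is a function $\omega_\Gamma(n)\in\{1,\log n,\sqrt n,n\}$ such that, along multiples of the period:
\begin{enumerate}[(i)]
\item $\sum_{\gamma\in\Gamma(n)}W(\gamma)\lesssim\omega_\Gamma(n)\lambda^n$;
\item for some $c>0$, there are $\gtrsim\lambda^n$ loops in $\Gamma(n)$ of width at least $c\,\omega_\Gamma(n)$.
\end{enumerate}
If $\omega_\Gamma$ is $1$ or $\log n$, then moreover:
\begin{enumerate}[(i),start=3]
\item for some $C$, only $O(\lambda^n/n)$ loops in $\Gamma(n)$ have width greater than $C\omega_\Gamma(n)$;
\item there is a nontrivial loop $\zeta$ such that all periodic companions of loops in $\zeta\Gamma\zeta$ have holonomy zero.
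\end{enumerate}
\end{lem}

\begin{proof}
Fix a finite directed graph whose paths are labelled by exactly the geodesic words \cite{ECH}. A \emph{position} is a pair consisting of an offset and a vertex of this graph. For a loop $\gamma$, let $\beta(\gamma)$ be the set of pairs of positions $(p,p')$ such that some companion of $\gamma$, read along the graph, leads from $p$ to $p'$.

Under composition of relations, $\beta$ is a homomorphism from the nontrivial loops onto a finite semigroup $\mathcal R$. Let $e=\beta(\zeta)$ be an idempotent in the minimal ideal of $\mathcal R$. Then $e\mathcal Re$ is a group with identity $e$.

Suppose $\zeta$ has $l$ factors. Divide the random sequence $\gamma_1,\gamma_2,\dots$ into groups of $2l$ factors, and mark the middle of each group that equals $\zeta^2$. The pieces between consecutive marks are independent, identically distributed elements of $\zeta\Gamma\zeta$. Their images under $\beta$ are the steps of a random walk on the finite group $e\mathcal Re$. Keep the first mark and those at which this walk returns to $e$. This rewrites the random word as $\eta_0\eta_1\eta_2\cdots$, where $\eta_1,\eta_2,\dots$ are independent and identically distributed with image $e$ under $\beta$. All the lengths $\ell(\eta_i)$ have an exponential moment.

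Let $\Delta$ be the semigroup generated by the possible values of $\eta_1$. Each $\eta\in\zeta\Gamma\zeta$ has a power in $\Delta$. To see this, consider an outcome beginning with $\zeta\eta^N\zeta$, where $N=2l\,|e\mathcal Re|$.

For $(p,p)\in e$ and $\eta\in\Delta$, let $h_p^+(\eta)$ and $h_p^-(\eta)$ be the largest and smallest holonomy of a companion of $\eta$ from $p$ to $p$. Put $W_k=W(\eta_0\cdots\eta_k)$.

\emph{Case 1: $\E h_p^\pm(\eta_1\cdots\eta_j)\neq0$ for some $p$, $j$ and sign.} Concatenate extremal companions. By the law of large numbers, $W_k\ge ck$ with probability tending to $1$. Put $\omega_\Gamma=n$.

Outside Case 1, we have $h_p^+=h_p^-$ on $\Delta$. The common value $h_p$ is then additive, and $\E h_p(\eta_1)=0$. Consider the positions of an arbitrary companion at the ends of the pieces $\eta_i$. Pass from the first position to its last occurrence, advance by one piece, and repeat. This divides the companion into boundedly many parts, each of which returns to its starting position or lies over a single piece. Therefore
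\begin{equation}\label{eq_width}
W_k\le C\max_{p,\ j\le k}|h_p(\eta_1)+\dots+h_p(\eta_j)|+C\max_{i\le k}\ell(\eta_i).
\end{equation}
The last term is $O(\log k)$ in expectation, and also outside an event of probability $O(1/k)$.

\emph{Case 2: some $h_p$ is not identically zero.} Doob's inequality and \eqref{eq_width} give $\E W_k=O(\sqrt k)$. The central limit theorem gives $W_k\ge c\sqrt k$ with probability at least $1/2$. Put $\omega_\Gamma=\sqrt n$.

\emph{Case 3: all the $h_p$ vanish.} A suitable power of a periodic companion of $\eta\in\zeta\Gamma\zeta$ lies over an element of $\Delta$ and leads from some position to itself. This proves (iv).

If $W$ is bounded on $\Gamma$, put $\omega_\Gamma=1$. Otherwise, view companions as paths in the finite graph of pairs (state in the component of $\Gamma$, position), with edges weighted by holonomy. Path weights are unbounded, so some cycle has nonzero weight. Repeating it gives, for each $j$, a loop of length $O(j)$ and width at least $j$. For $j=\lceil c\log k\rceil$ with $c$ small, this loop has probability at least $k^{-1/2}$. The first $k$ factors provide $\gtrsim k/\log k$ independent trials, so $W_k\ge c\log k$ with probability tending to $1$. Put $\omega_\Gamma=\log n$.

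A loop $Z_j$ of length $n$ is a prefix of $\eta_0\cdots\eta_n$. So (i) and (iii) follow from \eqref{eq_prob} and the upper bounds above; in Case 1, (i) is trivial. For (ii), take $k=\lfloor c'n\rfloor$ with $c'$ small. With probability at least $1/3$, some $Z_j$ of length at most $n/2$ has width at least $c\,\omega_\Gamma(n)$. Stop at the first such $j$. By \eqref{eq_renewal}, $n$ is then a renewal time with conditional probability bounded below.
\end{proof}

\subsection{The four possible orders}
Let $\omega$ be the largest of the functions $\omega_\Gamma$. The following proposition implies Theorem \ref{thm_main}(iii).

\begin{prop}\label{prop_seifert}
We have $|B(n)|\asymp\omega(n)\lambda^n$. If $\omega$ is $1$ or $\log n$ and no loop monoid is flat, then $\rho_S(n)\asymp n^{-1/2}$. In all other cases, $\rho_S(n)\asymp1/\omega(n)$.
\end{prop}

\begin{proof}
Let $g\in B(n)$ project to a normal form $x\gamma y$ with remainder $j$. By Lemma \ref{lem_fibers}(i),
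\begin{equation}\label{eq_spread}
|\tau(g)-\tau(\gamma)|\le C(j+1)^3W(\gamma).
\end{equation}
So this normal form has $O((j+1)^3W(\gamma))$ lifts in $B(n)$. Normal forms in $\cN$ contribute only $O(n^3\mu^n)$ lifts in total. By \eqref{eq_remainder} and Lemma \ref{lem_width}(i), $|B(n)|\lesssim\omega(n)\lambda^n$. The reverse inequality follows from Lemmas \ref{lem_fibers}(ii) and \ref{lem_width}(ii).

Next we show that
\begin{equation}\label{eq_lower}
|\cP\cap B(n)|\gtrsim\lambda^n\min\{1,\omega(n)/\sqrt n\}.
\end{equation}
Take $\Gamma$ with $\omega_\Gamma=\omega$, and a large multiple $m$ of its period. By Lemmas \ref{lem_width}(ii) and \ref{lem_conc}, there are $\gtrsim\lambda^m$ loops in $\Gamma(m)$ with width at least $c\,\omega(m)$ and with translation numbers in an interval of length $O(\sqrt m)$. We may assume that they share the sign in Lemma \ref{lem_fibers}(ii).

By Cauchy--Schwarz, $\gtrsim\lambda^{2m}\min\{1,\omega(m)/\sqrt m\}$ pairs of them satisfy $|\tau(\gamma)-\tau(\gamma')|\le c\,\omega(m)$. Such a pair has lifts $\gamma z^h,\gamma'z^{h'}\in B(m+C)$ whose translation numbers differ by at most $\kappa$. Take $f\in F$ from Lemma \ref{lem_glue} for $\gamma$ and $\gamma'^{-1}$, using fixed lifts of $F$. The element $\gamma z^hf(\gamma'z^{h'})^{-1}$ has length $2m+O(1)$ or less and bounded translation number, and it determines the pair up to boundedly many choices. Lemma \ref{lem_closing} gives \eqref{eq_lower}.

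If some loop monoid is flat, then all its loops of length $m$ have the same translation number, and the same gluing gives $|\cP\cap B(n)|\gtrsim\lambda^n$. In view of \eqref{eq_onelift}, we have proved that $\rho_S\asymp1/\omega$ when some loop monoid is flat or $\omega\in\{\sqrt n,n\}$.

In the remaining case, apply \eqref{eq_spread} with $\tau(g)=0$. Lemma \ref{lem_anti}, Lemma \ref{lem_width}(iii) and \eqref{eq_remainder} give
\[
|\cP\cap B(n)|\lesssim\mu^n+\sum_{j\le n}\mu^j(j+1)^3\,\omega(n)\frac{\lambda^{n-j}}{\sqrt{n-j+1}}\lesssim\frac{\omega(n)\lambda^n}{\sqrt n}.
\]
This matches \eqref{eq_lower}.
\end{proof}

\subsection{Positive genus: proof of Theorem \ref{thm_main}(ii)}
Suppose the base has positive genus, so that $Q$ maps onto $\Z$. Rescale this map to a homomorphism $\alpha\colon Q\to\mathbb Q$ with $\max_S\alpha=1$, and put $S^\pm=\{s\in S:\alpha(s)=\pm1\}$. Every word in $S^+$, and every word in $S^-$, is geodesic. We use this to build geodesics that can be freely concatenated. In this subsection, $|\cdot|$ is the word norm of $Q$.

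By the stability of local geodesics \cite[III.H.1.13]{BH}, we can fix $r$ and $L$ with the following property. Given an $L$-local geodesic and vertices on it at least $L$ steps apart, any geodesic with the same endpoints passes within $r$ of these vertices, in order.

\begin{defi}
Let $\epsilon,\epsilon'$ be signs. A geodesic word $u$ is \emph{$(\epsilon,\epsilon')$-tight} if it begins with $L$ letters of $S^\epsilon$, ends with $L$ letters of $S^{\epsilon'}$, and satisfies
\[
|x^{-1}uy|\ge\ell(u)-\epsilon\alpha(x)+\epsilon'\alpha(y)\qquad\text{for all }x,y\in B_Q(r).
\]
\end{defi}

The inverse of a $(+,-)$-tight word is again $(+,-)$-tight, and likewise for $(-,+)$.

\begin{lem}\label{lem_tight}
\leavevmode
\begin{enumerate}[(i)]
\item If each $u_i$ is $(\epsilon_{i-1},\epsilon_i)$-tight, then $u_1\cdots u_k$ is geodesic.
\item There is $D$ such that, for all $g\in Q$ and all signs, some $(\epsilon,\epsilon')$-tight word has a subword in $B_Q(D)\,g\,B_Q(D)$.
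\end{enumerate}
\end{lem}

\begin{proof}
(i) The product is an $L$-local geodesic. So its norm is $\sum|x_{i-1}^{-1}u_ix_i|$ for some $x_i\in B_Q(r)$ with $x_0=x_k=1$. Apply tightness to each term. The terms involving $\alpha$ cancel.

(ii) Fix $s\in S^+$. Apply \eqref{eq_extension} twice to $s^{\epsilon i},g,s^{\epsilon'i}$, and pass to infinitely many $i$ giving the same connecting elements. We get $g'\in FgF$ such that
\[
|s^{\epsilon i}g's^{\epsilon'j}|\ge i+j+|g|-2D_0\qquad\text{for all }i,j\ge0.
\]
Let geodesic quadrilaterals be $\delta$-slim. Let $U$ and $V$ be the $(r+\delta)$-neighborhoods of the rays $(s^{-\epsilon i})_{i\ge0}$ and $(s^{\epsilon'j})_{j\ge0}$. The function
\[
\Phi(x,y)=|x^{-1}g'y|+\epsilon\alpha(x)-\epsilon'\alpha(y)
\]
is bounded on $U\times V$, so it takes finitely many values there. Its minimum over the pairs in $U\times V$ with $|x|,|y|\ge T$ is therefore a constant $\Phi_\infty$ for $T\ge T_0$.

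Take a pair $(x,y)$ realizing $\Phi_\infty$ with $|x|,|y|$ very large, and a geodesic from $x$ to $g'y$. Moving $x$ forward along it across a letter $t$ changes $\Phi$ by $\epsilon\alpha(t)-1\le0$. Moving $g'y$ backward across $t$ changes $\Phi$ by $\epsilon'\alpha(t)-1\le0$.

The geodesic runs for a long time within $\delta$ of the first ray, passes uniformly close to $1$ and $g'$, and then runs for a long time within $\delta$ of the $g'$-translate of the second ray. Choose vertices $x_1,x_2$ on the first stretch and $g'y_2,g'y_1$ on the last, in this order. We take each pair $L$ steps apart, and all $|x_i|,|y_i|\ge T_0+r$. Then
\[
\Phi_\infty\le\Phi(x_2,y_2)\le\Phi(x_1,y_1)\le\Phi(x,y)=\Phi_\infty.
\]
So the subword from $x_1$ to $g'y_1$ begins and ends with the required letters. Its tightness is the inequality $\Phi(x_1x',y_1y')\ge\Phi_\infty$ for $x',y'\in B_Q(r)$.
\end{proof}

We also use the growth quasitightness of hyperbolic groups, due to Arzhantseva--Lysenok \cite{AL}; see also \cite{GTT}. It provides $D_1$ such that, for every $g\in Q$, the normal forms with no subword in $B_Q(D_1)\,g\,B_Q(D_1)$ have density zero in balls.

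By Proposition \ref{prop_seifert}, the next statement completes the proof of Theorem \ref{thm_main}.

\begin{prop}\label{prop_genus}
If the base has positive genus and $\omega$ is $1$ or $\log n$, then no loop monoid is flat.
\end{prop}

\begin{proof}
Suppose $\tau=c\,\ell$ on $\Gamma$. Let $\cC$ be the component of the automaton that carries $\Gamma$, and let $\zeta$ be given by Lemma \ref{lem_width}(iv). Forbidding a path in a strongly connected finite graph lowers the growth rate. So the paths in $\cC$ that avoid $\zeta^2$ have growth rate less than $\lambda$. Hence there is $g\in Q$ such that none of their labels lies in $B_Q(D+R)\,g\,B_Q(D+R)$. Let $\sigma_0$ be a $(+,+)$-tight word given by Lemma \ref{lem_tight}(ii) for this $g$. Every path in $\cC$ having $\sigma_0$ as a companion contains $\zeta^2$.

Let $u$ be $(+,-)$-tight and let $v$ be $(-,+)$-tight. Let $\Sigma$ be the semigroup of words generated by the four words $u^{\pm1}v^{\pm1}$. Take $\sigma\in\Sigma$ and put $w=\sigma_0\sigma$. All powers of $w$ are geodesic, by Lemma \ref{lem_tight}(i). Since $\Gamma$ has positive density in $Q$, growth quasitightness and $(*)$ show that arbitrarily high powers of $w$ are companions of paths in $\cC$.

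Under each copy of $\sigma_0$, such a path contains a copy of $\zeta^2$. Two of these copies have, at their midpoints, the same offset and the same place in $w$. Between these midpoints we find a loop $\eta\in\zeta\Gamma\zeta$ with a periodic companion that is a cyclic permutation of some $w^k$. Its holonomy is zero, so $\eta$ and $w^k$ are conjugate in $G$. They have the same length, so $\tau(w)=c\,\ell(w)$.

It follows that $\tau-c\,\ell$ is bounded on $\Sigma$, and hence zero by taking powers. As $u^{-1}v^{-1}$ is conjugate to $(uv)^{-1}$, we get $c=0$. By \eqref{eq_tau}, $\sigma(0)\le1$ for all $\sigma\in\Sigma$.

For $t\in\R$, put $\hat u(t)=\max\{u(t),u^{-1}(t)\}\ge t$, and define $\hat v$ likewise. The sequence $(\hat u\hat v)^k(0)$, $k\ge1$, is nondecreasing and lies in $\Sigma\cdot0$. So it converges, and its limit is fixed by both $u$ and $v$. Stabilizers in $Q$ of points of $\partial\HH^2$ are cyclic, so $uvu^{-1}v^{-1}$ is trivial in $Q$. But this word lies in $\Sigma$, so it is a nonempty geodesic, a contradiction.
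\end{proof}

\section{Special generating sets: end of the proof of Theorem \ref{thm_examples}}\label{sec_examples}

We keep the notation of Section \ref{sec_seifert}.

\subsection*{Linear width}
Let $S_0$ be any finite symmetric generating set, and put $S=S_0\cup S_0z\cup S_0z^{-1}$. For one choice of sign, at least half of the letters of a geodesic word $w$ can be multiplied by $z^{\pm1}$ without leaving $S$. So $W(w)\ge\ell(w)/2$ and $\omega=n$. Proposition \ref{prop_seifert} gives Theorem \ref{thm_examples}(ii).

\subsection*{A surface of genus nine}
Take letters $a_i$, $i\in\Z/21$, and the four words
\[
a_0a_1\cdots a_{20},\qquad a_ja_{j+3}\cdots a_{j+18}\quad(j=0,1,2).
\]
Glue a $21$-gon and three heptagons according to these words. Each letter occurs once in the $21$-gon and once in a heptagon. So we get a closed surface, which is oriented by giving the $21$-gon the sign opposite to the heptagons. The initial points of $a_{i+1}$ and $a_{i+3}$ are identified, so there is a single vertex. The Euler characteristic is $1-21+4=-16$, and the genus is $9$.

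Add a central generator $z$ and set each of the four words equal to $z^8$. This central extension has Euler number $\pm(3\cdot8-8)=\pm16$, so it is the fundamental group $G$ of the unit tangent bundle. Let $S=\{a_i,z\}^{\pm1}$.

The presentation of $Q$ has pieces of length $1$, so it satisfies $C'(1/6)$. By Strebel's classification of bigons \cite{Str}, two geodesics from a vertex to a common point, which may be the midpoint of an edge, bound a sequence of ladders. Here a ladder is a row of faces in which consecutive faces share an edge.

Adjacent faces contribute $z^8$ and $z^{-8}$ to the value in $G$ of the boundary word. All faces have odd length, so a ladder with even perimeter has an even number of faces and contributes $1$. Only a ladder ending at a midpoint can have odd perimeter, and it contributes $z^{\pm8}$.

Consequently, if geodesic words satisfy $w'=ws$ in $Q$ with $s=a_i^{\pm1}$, then $w'=wsz^h$ in $G$ with $|h|\le8$. By inversion, the same holds for $w'=sw$. Moving the endpoints one step at a time, we see that all companions have bounded holonomy. So $\omega=1$, and Propositions \ref{prop_genus} and \ref{prop_seifert} give Theorem \ref{thm_examples}(iii).

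\subsection*{Triangle orbifolds}
Let $Q$ be an orientation-preserving cocompact triangle group, and let $G$ be its full preimage in $\widetilde{\mathrm{PSL}}_2(\R)$. Let $e=[A,B]$ be a side of the triangle, where $A$ and $B$ have stabilizers of orders $p$ and $q$. Let $a,b\in G$ be the counterclockwise rotations about $A$ and $B$ through the real angles $2\pi/p$ and $2\pi/q$, so that $a^p=b^q=z$. Put
\[
S_+=\{a^ib^{-j}:0<i<p,\ 0<j<q\},\qquad S=S_+\cup S_+^{-1}\cup\{a,b\}^{\pm1}.
\]

\begin{prop}\label{prop_triangle}
For this generating set, $\tau$ is bounded on the set of geodesic words.
\end{prop}

Given this, all companions have bounded holonomy, so $\omega=1$. Powers of loops are geodesic, so $\tau$ vanishes on every loop monoid. Proposition \ref{prop_seifert} gives $\rho_S(n)\asymp1$, which is Theorem \ref{thm_examples}(iv).

\begin{proof}[Proof of Proposition \ref{prop_triangle}]
The union $\mathcal T=Q\cdot e$ is a connected graph embedded in $\HH^2$, and $Q$ acts simply transitively on its edges. Let $N(g)$ be the combinatorial distance in $\mathcal T$ between the midpoints of $e$ and $ge$. This is the word norm of $Q$ with respect to $\langle a\rangle\cup\langle b\rangle$.

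The \emph{deficiency} $2\ell(w)-N(w)$ of a word in $S$ is nonnegative and superadditive. Grouping syllables in pairs shows that $|g|\le N(g)/2+C$ in $Q$, so geodesic words have bounded deficiency. Each of them therefore splits into boundedly many pieces that are single letters or have deficiency zero. The letters $a^{\pm1},b^{\pm1}$ have positive deficiency, and so do the words $s^{-1}s'$ and $s's^{-1}$ for $s,s'\in S_+$. So it suffices to bound $\tau(w)$ for words $w$ in $S_+$ of deficiency zero.

Such a word traces a geodesic of $\mathcal T$, which leaves the midpoint of $e$ in the direction of $A$. Rounding its corners in a fixed way gives a simple unit-speed $C^1$ arc $c\colon[0,T]\to\HH^2$. This arc is uniformly bi-Lipschitz, and it is straight for a definite time at each end.

Lift the tangent vector of $c$ to the universal cover of $T^1\HH^2$, starting at a vector $\tilde v$. Let $\iota$ denote rotation of vectors through the real angle $\pi$. The letter $a^ib^{-j}$ corresponds to two turns, through the angles $2\pi i/p-\pi$ and $\pi-2\pi j/q$, both in $(-\pi,\pi)$. The first takes $\tilde v$ to $a^i\iota^{-1}\tilde v$ at the next midpoint, and the second takes this vector to $a^ib^{-j}\tilde v$. So the lift ends at $w\tilde v$.

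We finish with the secant argument from Hopf's proof of the Umlaufsatz. For $s<t$, let $\xi(s,t)\in\partial\HH^2$ be the endpoint of the ray from $c(s)$ through $c(t)$. Let $\xi(t,t)$ be the endpoint of the tangent ray. This map is continuous on the triangle $0\le s\le t\le T$, so it lifts to a map $\tilde\xi$ into $\R$. By the previous paragraph, $\tilde\xi(T,T)=w\,\tilde\xi(0,0)$.

Seen from $c(0)$, the point $\xi(0,t)$ moves with angular speed at most $1/\sinh d_{\HH^2}(c(0),c(t))$, and it is stationary for small $t$. So it makes a uniformly bounded number of turns. The same holds for $\xi(s,T)$, seen from $c(T)$. Hence $|w\,\tilde\xi(0,0)-\tilde\xi(0,0)|$ is uniformly bounded, and by \eqref{eq_tau} so is $|\tau(w)|$.
\end{proof}

\end{document}
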